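# Soliton form factors in the boundary sine-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary form factor axioms are solved for sine-Gordon solitons on the general two-parameter integrable boundary, where neither the bulk scattering nor the reflection is diagonal. An absolutely convergent integral formula reduces the axioms to a polynomial recursion, which is solved by determinants for every particle number. In the repulsive regime the solutions are shown to have only the physically allowed poles. For three solutions the diagonal two-particle form factor is evaluated exactly. It reproduces the derivative of the reflection matrix with respect to the two boundary couplings and to the position of the boundary. This associates the solutions with the boundary fields $e^{\pm i\beta\Phi/2}$ and with the displacement operator.

## 1 Introduction

The bootstrap solution of an integrable quantum field theory has two stages. The first determines the scattering amplitudes, and the second uses them to determine the matrix elements of local operators. For the bulk sine-Gordon model both stages are well developed [1–5]. On the half-line, Ghoshal and Zamolodchikov [6] found the soliton reflection matrix for the general integrable boundary condition. This matrix depends on two parameters and does not conserve topological charge.

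The axioms for the second stage in the presence of a boundary were formulated by Bajnok, Palla and Takács [7]. They solved them in several diagonal theories, and left the non-diagonal case open, naming sine-Gordon theory as the main example. Later work treated further diagonal models, the counting of operators, and solutions for all particle numbers in the Lee-Yang model [8–11]. In sine-Gordon theory, breather form factors were obtained by Lencsés and Takács [12], who noted that the solitonic ones had not been constructed. To our knowledge, soliton form factors are available only for the Dirichlet boundary [13], where the reflection is diagonal.

Related difference equations occur in lattice models [14]. Integral solutions are known for diagonal and triangular reflection matrices [15, 16], and for face models and the XYZ chain [17, 18]. We take from this literature the use of Baxter's vertex–face transformation to diagonalize the reflection (see [18, 19]) and the general shape of the boundary Bethe vector [15, 17]. From the bulk theory we take the contour integrals [1, 3, 4] and the labelling of operators by sequences of antisymmetric polynomials [1, 20].

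In this paper we solve the axioms for the general Ghoshal–Zamolodchikov boundary. The main new ingredient is a class of integrands with extra poles fixed by the boundary parameters. These give convergent integrals, and they produce the solutions associated with the perturbing operators.

The paper is organized as follows. Section 2 states the axioms and the general solution. Section 3 solves the recursion and identifies the operators. Appendix A proves the permutation and reflection properties, and Appendix B treats the singularities.

## 2 Boundary form factors

### 2.1 Definitions

We assume that $\lambda=8\pi/\beta^2-1$ is positive and not an integer, and write
$$\xi=\pi/\lambda,\qquad h=i\pi/2,\qquad s(x)=\sinh\lambda x,\qquad c(x)=\cosh\lambda x,\qquad \theta_{jk}=\theta_j-\theta_k .$$
The soliton and antisoliton, of mass $m$, span $V=\mathbb C^2$ with basis $|\pm\rangle$. The bulk S-matrix, including the permutation, is
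$$\check S(\theta)|{\pm\pm}\rangle=S_0(\theta)|{\pm\pm}\rangle,\qquad 
\check S(\theta)|{\pm\mp}\rangle=S_0(\theta)\,\frac{s(i\pi)|{\pm\mp}\rangle+s(\theta)|{\mp\pm}\rangle}{s(i\pi-\theta)} .$$
For the boundary potential $-\mu_+e^{i\beta\Phi/2}-\mu_-e^{-i\beta\Phi/2}$ the reflection matrix is [6, 21]
$$R(\theta)=-R_0(\theta)\frac{\sigma(\eta,\theta)\,\sigma(i\vartheta,\theta)}{\cos\eta\cosh\vartheta}\begin{pmatrix}P^+&Q\\Q&P^-\end{pmatrix},\tag{1}$$
$$P^\pm=c(\theta)\cos\eta\cosh\vartheta\pm i\,s(\theta)\sin\eta\sinh\vartheta,\qquad Q=i\,s(\theta)c(\theta).$$
The real parameters $\eta,\vartheta$ are related to the couplings by Al. Zamolodchikov's formula [22]
$$\mu_\pm=\mathrm{const}\cdot\cos\frac{\eta\pm i\vartheta}{\lambda+1}.\tag{2}$$
The bootstrap leaves the sign of $R$ open. We take $R(0)=-1$ and comment on the other choice below.

Let $G(z)=1/S_2(z|2\pi,\xi)$ be the inverse double sine function [23]. For $0<\operatorname{Re}z<2\pi+\xi$,
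$$\log G(z)=\int_0^\infty\frac{dt}{t}\left[\frac{\sinh(\pi+\frac\xi2-z)t}{2\sinh\pi t\,\sinh\frac{\xi t}2}-\frac{\pi+\frac\xi2-z}{\pi\xi t}\right].$$
It is meromorphic and satisfies
$$G(z+2\pi)=2\sin(\lambda z)\,G(z),\qquad G(z+\xi)=2\sin\tfrac z2\,G(z),\qquad G(z)G(2\pi+\xi-z)=1.\tag{3}$$
Its poles lie at $-2\pi\mathbb N_0-\xi\mathbb N_0$, and $zG(z)\to\sqrt{\xi/2\pi}$ as $z\to0$. We also define, with analytic continuation in $x$,
$$\zeta(i\pi+x)=\zeta(i\pi)\exp\int_0^\infty\frac{dt}t\,k_\zeta(t)(1-\cos xt),\qquad k_\zeta=\frac{\sinh\frac{(\pi+\xi)t}2}{2\sinh\pi t\,\sinh\frac{\xi t}2\cosh\frac{\pi t}2},$$
$$\varrho(h+x)=\exp\int_0^\infty\frac{dt}t\,k_\varrho(t)(1-\cos xt),\qquad k_\varrho=\frac{\sinh\frac{3\pi t}4\sinh\frac{(\pi-\xi)t}4}{\sinh\pi t\,\sinh\frac{\pi t}2\sinh\frac{\xi t}4},$$
$$r_\alpha(\theta)=G(\pi+\alpha+i\theta)\,G(\xi-\alpha-i\theta).$$
Here $\zeta$ is the minimal bulk form factor [2]. The Gamma function products for the scalar factors, summed by Malmstén's formula, become
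$$S_0(\theta)=\frac{\zeta(\theta)}{\zeta(-\theta)},\qquad R_0(\theta)=\frac{\varrho(\theta)}{\varrho(-\theta)},\qquad \sigma(\tfrac\pi2-\lambda\alpha,\theta)=2\sin(\lambda\alpha)\,r_\alpha(\theta)r_\alpha(i\pi-\theta).$$

We parametrize the boundary by
$$\lambda\alpha_1=\tfrac\pi2-\eta,\quad \lambda\alpha_2=\tfrac\pi2-i\vartheta,\quad a_l=i\alpha_l,\quad p_l=a_l+h,\quad A=-a_1-a_2 ,$$
and assume that
$$s(A+i\pi k)\neq0\ \ (k\in\mathbb Z),\qquad\text{the four sets }\pm p_l+2\pi i\mathbb Z\text{ are disjoint}.\tag{4}$$
The first condition holds whenever $\vartheta\ne0$. The second will be dropped for the explicit solutions.

The form factors of a boundary operator are functions $F_n(\theta_1,\dots,\theta_n)\in V^{\otimes n}$. The soliton number is conserved modulo two, so we take $n=2M$.

### 2.2 Axioms

Let $C=|{+-}\rangle+|{-+}\rangle$ and $\tilde R=\sigma^xR^T\sigma^x$, so that $(\tilde R\otimes1)C=(1\otimes R)C$. Subscripts on matrices indicate tensor factors. With multiplet indices restored, the axioms of [7] read as follows.

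I. Permutation:
$$F_n(\dots,\theta_j,\theta_{j+1},\dots)=\check S_{j,j+1}(\theta_j-\theta_{j+1})\,F_n(\dots,\theta_{j+1},\theta_j,\dots).$$

II. Reflection:
$$F_n(\dots,\theta_n)=R_n(\theta_n)\,F_n(\dots,-\theta_n).$$

III. Crossing reflection:
$$F_n(i\pi+\theta,\dots)=\tilde R_1(-\theta)\,F_n(i\pi-\theta,\dots).$$

IV. Kinematical singularity:
$$-i\operatorname*{Res}_{\theta'=\theta}F_{n+2}(\theta'+i\pi,\theta,\theta_1,\dots,\theta_n)=\bigl(1-\tilde R_1(-\theta)\mathcal T(\theta)\bigr)\,C\otimes F_n(\theta_1,\dots,\theta_n).$$
The operator $\mathcal T$ carries the second particle to the boundary and back:
$$\mathcal T(\theta)=\check S_{23}(\theta-\theta_1)\cdots\check S_{n+1,n+2}(\theta-\theta_n)\,R_{n+2}(\theta)\,\check S_{n+1,n+2}(\theta+\theta_n)\cdots\check S_{23}(\theta+\theta_1).$$

The remaining axioms of [7] concern one-particle boundary couplings and bound states. In the repulsive regime $\lambda<1$ there are no breathers. The fundamental range of $\eta$ is $0\le\eta\le\pi(\lambda+1)/2$, and a boundary bound state at $\theta=i\nu_0$, $\nu_0=-\alpha_1$, exists only for $\eta\ge\pi/2$ [21]. In this regime the remaining axioms forbid further poles, and they define the form factors on the excited boundary as residues.

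If $F_n$ solves I–IV, then $F_n\prod_j\coth(\theta_j/2)$ solves them with $R$ replaced by $-R$. The sign in (1) is therefore immaterial.

### 2.3 General solution

#### 2.3.1 Minimal form factors

Introduce the even functions
$$\varphi(x)=G(-\tfrac\pi2+ix)G(-\tfrac\pi2-ix),\qquad\psi(x)=G(\tfrac\pi2+ix)G(\tfrac\pi2-ix).$$
With $\Lambda=2\pi i\mathbb N_0+i\xi\mathbb N_0$, the poles of $\varphi$ lie in $\pm(-h+\Lambda)$ and those of $\psi$ in $\pm(h+\Lambda)$. In horizontal strips $\varphi(x)=O(e^{-(1+3\lambda)|\operatorname{Re}x|/2})$ at infinity. From (3),
$$\psi(x\pm i\pi)=\mp2i\,s(x\mp h)\,\varphi(x),\qquad\psi(x+h)\psi(x-h)=\frac1{4s(x)\sinh x},\tag{5}$$
and $r_{\alpha_l}(\theta)\,r_{\alpha_l}(\theta+i\pi)=1/(2i\,s(\theta-a_l))$.

The minimal boundary form factor is
$$r(\theta)=N\sinh\theta\;\varrho(\theta)\,r_{\alpha_1}(\theta)\,r_{\alpha_2}(\theta).$$
The constants $\zeta(i\pi)$ and $N$ can be chosen so that
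$$\zeta(x)\zeta(x+i\pi)\psi(x-h)=8,\tag{6}$$
$$\zeta(i\pi)\,\zeta(2\theta+i\pi)\,r(\theta)\,r(\theta+i\pi)=\frac{\sinh\theta\;s(2\theta)}{s(\theta-a_1)s(\theta-a_2)}.\tag{7}$$
Equation (6) follows by adding the integral representations. For (7) one uses
$$2\cosh\tfrac{\pi t}2\,k_\varrho(t)+k_\zeta(t/2)=\coth\tfrac{\xi t}4-\coth\tfrac{\pi t}2,$$
whose right side is the kernel of $\log[s(2\theta)/(2\lambda\sinh\theta)]$.

Let $e(x)=e^{\lambda x/2}|+\rangle+ie^{-\lambda x/2}|-\rangle$ and $\epsilon=\pm$. Direct multiplication shows that the bare $2\times2$ matrix in (1) maps $e(-\theta+\epsilon A)$ to
$$-s(\epsilon\theta+a_1)\,s(\epsilon\theta+a_2)\,e(\theta+\epsilon A).$$
Including the scalar factors gives
$$R(\theta)\,e(-\theta+\epsilon A)=K_\epsilon(\theta)\,e(\theta+\epsilon A),\tag{8}$$
$$K_+(\theta)=\frac{r(\theta)}{r(-\theta)},\qquad K_-(\theta)=K_+(\theta)\prod_{l=1,2}\frac{s(\theta-a_l)}{s(\theta+a_l)}=\frac{r(i\pi-\theta)}{r(i\pi+\theta)} .\tag{9}$$
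The last equality follows from (7).

#### 2.3.2 Multi-particle form factors

Consider sequences $\epsilon\in\{\pm\}^n$ with $M$ minus signs, at sites $j_1<\dots<j_M$. Attach the variable $u_b$ to the site $j_b$, and define heights by $A_0=A$ and $A_j=A_{j-1}-i\pi\epsilon_j$. Then $A_n=A$. With $\rho(u)=s(u-p_1)s(u-p_2)$, set
$$B(u|\theta)=\sum_\epsilon b_\epsilon(u|\theta)\bigotimes_{j=1}^n\frac{e(\theta_j+\epsilon_jA_j)}{s(A_j)},$$
$$\begin{aligned}b_\epsilon={}&\prod_{b=1}^M\Bigl[\rho(u_b)\,s(u_b-\theta_{j_b}-A_{j_b}+h)\prod_{j<j_b}s(u_b-\theta_j-h)\prod_{j>j_b}s(u_b-\theta_j+h)\prod_{j=1}^ns(u_b+\theta_j+h)\Bigr]\\&\times\prod_{b<d}s(u_b-u_d-i\pi)\,s(u_b+u_d-i\pi).\end{aligned}$$

Let $\mathcal L_n$ be the space of odd, $2\pi i$-periodic meromorphic functions that have at most simple poles at $\pm p_l+2\pi i\mathbb Z$, no other poles, and growth $O(e^{(n-1)|\operatorname{Re}u|})$. A basis is
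$$\sinh ku\quad(1\le k\le n-1),\qquad D_l(u)=\tfrac12\coth\tfrac{u-p_l}2+\tfrac12\coth\tfrac{u+p_l}2\quad(l=1,2).$$
For an antisymmetric function $W(u_1,\dots,u_M)\in\bigwedge^M\mathcal L_n$ define
$$\boxed{\;F_n[W]=\mathcal N^M\prod_jr(\theta_j)\prod_{j<k}\zeta(\theta_j-\theta_k)\zeta(\theta_j+\theta_k)\int_{\mathcal C^M}d^Mu\prod_{b,j}\varphi(u_b-\theta_j)\varphi(u_b+\theta_j)\;W(u)\,Z\,B(u|\theta)\;}\tag{10}$$
Here $\mathcal N=128\sin(\pi\lambda)/\xi$ and $Z=\sigma^z\otimes1\otimes\sigma^z\otimes1\cdots$. The contour $\mathcal C$ runs from $-\infty$ to $+\infty$, below the set
$$\mathcal U=\{\pm\theta_j-h+\Lambda\}\cup\{p_l+2\pi i\mathbb N_0\}\cup\{-p_l+2\pi i+2\pi i\mathbb N_0\}$$
and above $-\mathcal U$. The points $p_l$ themselves are not poles of the integrand, because $\rho(p_l)=0$.

Each variable occurs in $3n$ factors $s$, so the integrand is $O(e^{-|\operatorname{Re}u_b|})$ and the integral converges absolutely. Expanding $W$ and the factors that couple different $u_b$ turns (10) into a finite sum of products of one-dimensional integrals. These are meromorphic in the rapidities, with poles only where the contour is pinched.

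The dependence on the operator is carried by $W$. Put $Y_j=\cosh\theta_j$, $y=\cosh\theta$ and $w=i\sinh u$. Call a sequence $W_n\in\bigwedge^{n/2}\mathcal L_n$ *admissible* if its coefficients are symmetric polynomials in $Y_1,\dots,Y_n$ and
$$W_{n+2}(h+\theta,u_1,\dots,u_M\,|\,{-y},y,Y_1,\dots,Y_n)=y\prod_{b=1}^M(w_b^2-y^2)\;W_n(u_1,\dots,u_M|Y_1,\dots,Y_n).\tag{11}$$
Call it *regular* if, for $l=1,2$, the residue of $W_n$ at $u_1=p_l$ is divisible by $\prod_j(Y_j+\cos\alpha_l)$.

**Theorem 1.**

(a) For every admissible sequence, the functions $F_n[W_n]$ satisfy axioms I–IV.

(b) Suppose in addition that the sequence is regular, $\lambda<1$ and $0\le\eta\le\pi(\lambda+1)/2$. In the domain $\pi\ge\operatorname{Im}\theta_1\ge\dots\ge\operatorname{Im}\theta_n\ge0$, the only possible singularities of $F_n$ are:

- simple kinematical poles at $\theta_j\pm\theta_k=i\pi$, $j<k$;
- for $\eta\ge\pi/2$, the boundary bound state poles at $\theta_j=i\nu_0$ and $\theta_j=i\pi-i\nu_0$.

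Away from these poles $F_n$ is polynomially bounded in the energies.

The proof is given in the Appendices.

## 3 Operator studies

### 3.1 Solution of the recursion

Let $P(w)=\prod_{j=1}^n(w-Y_j)$ and $E=\sum_jY_j$, and define
$$L_l(u)=\tfrac12\coth\tfrac{u-p_l}2\,P(w)+\tfrac12\coth\tfrac{u+p_l}2\,P(-w).$$
As $\operatorname{Re}u\to\pm\infty$ we have $L_l=\pm w^n+O(e^{(n-1)|\operatorname{Re}u|})$. The leading terms cancel in
$$L=L_1-L_2,\qquad L^D=\tfrac12E\,(L_1+L_2)+\tfrac i2\cosh u\,\bigl(P(w)-P(-w)\bigr),$$
so both functions belong to $\mathcal L_n$. For $\ell=L$ or $\ell=L^D$ put $W_0=0$ and
$$W_n=\det\bigl[\,\ell(u_b),\;w_b,\;w_b^3,\;\dots,\;w_b^{\,n-3}\,\bigr]_{b=1,\dots,M}.\tag{12}$$

**Theorem 2.** Both sequences (12) are admissible and regular. The resulting form factors are non-zero for every even $n\ge2$, and
$$F_2(\theta+i\pi,\theta)=2\sinh\theta\;\bigl(1\otimes\delta R(\theta)\,R(\theta)^{-1}\bigr)\,C .\tag{13}$$
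For $\ell=L$ one has $\delta R=\partial R$, where
$$\partial=\partial_{\alpha_1}-\partial_{\alpha_2}=-\lambda(\partial_\eta+i\partial_\vartheta).$$
For $\ell=L^D$ one has $\delta R=i\sinh\theta\,R$.

We first check the recursion. Adding the pair $(-y,y)$ multiplies $P(\pm w)$ by $w^2-y^2$ and leaves $E$ unchanged, so it multiplies $\ell$ by $w^2-y^2$. In $W_{n+2}$, column operations replace $w^{2k+1}$ by $(w^2-y^2)w^{2k-1}$ for $k\ge1$. At $u=h+\theta$ we have $w=-y$, so the first row becomes $(0,-y,0,\dots,0)$. Expanding along this row gives (11). For $n=0$ both sides of (11) vanish.

Regularity holds because $L_l$ has residue $P(-\cos\alpha_l)=\prod_j(Y_j+\cos\alpha_l)$ at $u=p_l$.

Equation (13) is proved in the next two subsections. It implies $F_2\neq0$. For $\ell=L$ this is because $\partial(K_+/K_-)$ is proportional to $s(A)s(a_1-a_2)$, which is non-zero by (4).

Suppose next that $F_n\ne0$ for some $n\ge2$, but $F_{n+2}=0$. Axiom IV then gives
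$$\mathcal T(\theta)(v\otimes F_n)=R(\theta)v\otimes F_n\qquad\text{for all }v\in V.$$
At $\theta=\theta_1+i\pi$ the leftmost factor of $\mathcal T$ is $\check S(i\pi)=-CC^T$. The left side therefore has the form $C\otimes(\cdots)$, which cannot equal a non-zero vector $v'\otimes F_n$. Hence all $F_n$ are non-zero.

The coefficients of (12) in the basis of $\mathcal L_n$ are entire in $\alpha_1,\alpha_2$. Each of the two terms of $D_l$ has a single sequence of poles, which cannot pinch the contour by itself. These solutions therefore extend holomorphically to parameters that violate only the second condition in (4), and they continue to satisfy the axioms there.

Multiplying $W_n$ by a polynomial in the charges $\sum_j\cosh(2k-1)\theta_j$ preserves admissibility and regularity. Since all $F_n$ are non-zero, each solution generates an infinite-dimensional family.

### 3.2 The boundary exponentials

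Take $\ell=L$, $\theta_1=\theta'+i\pi$ and $\theta_2=\theta$, and write
$$ZF_2=f_{+-}\,e(\theta'+A)\otimes e(\theta-A)+f_{-+}\,e(\theta'-A)\otimes e(\theta+A).$$
We apply the reduction of Appendix A.2. Only the odd part $\frac12s(2u)s(A-i\pi)$ of $\rho(u)$ then contributes, and we obtain
$$f_{+-}=-\frac{\mathcal N\,\Pi}{8s(A)}\,s(\theta-a_1)s(\theta-a_2)\,I,\qquad I=\int\varphi(u-\theta)\varphi(u+\theta)\psi(u-\theta')\psi(u+\theta')\,s(2u)L(u)\,du .$$
Here $\Pi=r(\theta_1)r(\theta_2)\zeta(\theta_{12})\zeta(\theta_1+\theta_2)$. By Appendix A.3, $f_{-+}$ is given by the same expression with $L(u)$ replaced by $L(u+i\pi)$, and with $\theta\leftrightarrow\theta'$ in the factors other than $\Pi$ and $L$.

Write $L=g(u)P(w)-g(-u)P(-w)$, where
$$g(u)=\tfrac12\coth\tfrac{u-p_1}2-\tfrac12\coth\tfrac{u-p_2}2 .$$
The two terms of $L$ contribute equally to $I$. As $\theta'\to\theta$, pairs of poles approach the four points $\pm\theta\pm h$. In each pair the factor $P(w)=(w+\cosh\theta')(w-\cosh\theta)$ cancels the pole lying above the contour. We can therefore set $\theta'=\theta$ in the integrand. By (5),
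$$\varphi(x)\psi(x)=\frac1{8\cosh x\;s(x+h)s(x-h)} .$$
Partial fractions then give
$$I=-\frac1{32\,s(2\theta)s(i\pi)}\int g(u)\bigl[\tau(u-\theta)-\tau(u+\theta)\bigr]du,$$
where $\tau(x)=\coth\lambda(x-h)-\coth\lambda(x+h)$.

It remains to compute
$$J(z)=\int\tfrac12\coth\tfrac{x-z}2\;\tau(x)\,dx .$$
The contour passes below $z+2\pi ik$ and $\pm h+i\xi(k+1)$ for $k\ge0$, and above all other poles. Shifting $z$ moves poles across the contour, so that
$$J(z+2\pi i)-J(z)=-2\pi i\,\tau(z),\qquad J(z+i\xi)-J(z)=-i\xi\Bigl[\coth\tfrac{z-h}2-\coth\tfrac{z+h}2\Bigr].$$
By (3), the function
$$-2i\xi\,\frac{d}{dz}\log\frac{G(-iz-\pi/2)}{G(-iz+\pi/2)}$$
obeys the same two equations. For irrational $\lambda$ its difference from $J$ is meromorphic with a dense set of periods, and hence constant. By continuity this holds for all non-integer $\lambda$. Thus
$$J(p_l-\theta)-J(p_l+\theta)=2\xi\,\partial_{\alpha_l}\log\kappa(\alpha_l),\qquad\kappa(\alpha)=\frac{G(\alpha+\pi+i\theta)\,G(\alpha-i\theta)}{G(\alpha+\pi-i\theta)\,G(\alpha+i\theta)} .$$
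For $f_{-+}$ the lowest poles of $g(u+i\pi)$ above the contour are at $p_l+i\pi$. The calculation is then the same, with $\alpha_l\to\alpha_l+\pi$.

On the other hand, (3) and (9) give
$$K_-=-R_0\,\kappa(\alpha_1)\kappa(\alpha_2),\qquad K_+=-\frac{R_0}{\kappa(\alpha_1+\pi)\kappa(\alpha_2+\pi)}.$$
Using (7) for $\Pi$, we find
$$f_{+-}=\frac{\sinh\theta}{i\,s(A)}\,\partial\log K_-,\qquad f_{-+}=-\frac{\sinh\theta}{i\,s(A)}\,\partial\log K_+ .$$
Since $\partial A=0$, equation (8) shows that $\partial R\,R^{-1}$ has eigenvalue $\partial\log K_\epsilon$ on $e(\theta+\epsilon A)$. Finally,
$$e(\theta+A)\otimes e(\theta-A)-e(\theta-A)\otimes e(\theta+A)=2i\,s(A)\,ZC.\tag{14}$$
This proves (13) for $\ell=L$.

The result has a direct physical meaning. In first-order perturbation theory, a change $\delta H$ of the boundary Hamiltonian and the resulting change of the reflection matrix are related by
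$$F_2^{\delta H}(\theta+i\pi,\theta)=im\sinh\theta\,(1\otimes\delta R\,R^{-1})\,C .\tag{15}$$
By (2), the derivative $\partial$ changes $\mu_-$ and leaves $\mu_+$ fixed. Comparing (13) with (15) leads to the identification
$$\langle0|e^{-i\beta\Phi(0,0)/2}|\theta_1,\dots,\theta_n\rangle=-\frac{im}{2\,\partial\mu_-}\,F_n[W_n],\qquad n\ge2 .$$
The vacuum expectation value is not fixed by the axioms, since one may add the identity operator.

Because $R(\eta,\vartheta)=\sigma^xR(\eta,-\vartheta)\sigma^x$, the functions $(\sigma^x)^{\otimes n}F_n|_{\vartheta\to-\vartheta}$ also solve the axioms. They satisfy (13) with $\delta R=-\lambda(\partial_\eta-i\partial_\vartheta)R$ and correspond to $e^{+i\beta\Phi/2}$.

These identifications rest on the exact match between (13) and (15). As usual in the bootstrap, they are not derived from the Lagrangian, and Theorems 1 and 2 do not depend on them.

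### 3.3 The displacement operator

For $n=2$ we have $L^D=E\,\ell_0$, where
$$\ell_0=\tfrac12(L_1+L_2)-iw\cosh u\in\mathcal L_2 .$$
At $\theta'=\theta$ one finds $\ell_0(h\pm\theta)=\mp y\sinh\theta$. By the residue formula (19) below, $F_2[\ell_0]$ has the pole $-2i\sinh\theta\,C/(\theta'-\theta)$. Since $E=-(\theta'-\theta)\sinh\theta+\dots$, we get
$$F_2(\theta+i\pi,\theta)=2i\sinh^2\theta\;C .$$
This completes the proof of Theorem 2.

Moving the boundary by $x$ multiplies $R$ by $e^{2imx\sinh\theta}$. By (15), this solution has the diagonal matrix element of the displacement operator, up to normalization. The comparison does not detect the addition of total time derivatives.

## 4 Conclusion

We have solved the boundary form factor axioms in a theory where both the bulk scattering and the reflection are non-diagonal. Formula (10) reduces the bootstrap to the recursion (11), and the determinants (12) solve that recursion for all particle numbers. Their diagonal two-particle values reproduce the full variation of the Ghoshal–Zamolodchikov matrix, including its scalar factor.

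Axioms I–IV hold in both the repulsive and the attractive regime, for non-integer $\lambda$. The complete pole structure was established in the repulsive regime. In the attractive regime it would be interesting to compare the breather residues with [12]. We do not claim that (10) and its charge conjugate exhaust the solutions. Their classification, the treatment of general boundary exponentials and the convergence of the spectral series are not addressed here.

## Appendix A. Permutation and reflection properties

Symmetric polynomials in the $Y_j$ do not affect axioms I–III, so we take $W$ to have constant coefficients. For $ZF_n$ these axioms keep their form, with two changes.

First, $\check S$ becomes $S_0\check S'$, where $\check S'=1$ on $|{\pm\pm}\rangle$ and
$$\check S'(\theta)|{\pm\mp}\rangle=\frac{s(\theta)|{\mp\pm}\rangle-s(i\pi)|{\pm\mp}\rangle}{s(\theta-i\pi)} .$$
Second, $\tilde R(-\theta)$ becomes $\sigma^z\tilde R(-\theta)\sigma^z=R(\theta)/\det R(\theta)$. By (8) and (4), $\det R=K_+K_-$, so this matrix maps $e(-\theta+\epsilon A)$ to $e(\theta+\epsilon A)/K_{-\epsilon}(\theta)$.

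### A.1 Permutation

The functions $\zeta$ supply the factor $S_0$. Label two neighbouring sites by $1,2$, and put $\theta=\theta_{12}$ and $x=(\theta+i\pi)/2$. The equation
$$X(\theta_1,\theta_2)=\check S'(\theta)\,X(\theta_2,\theta_1)\tag{16}$$
is solved by $|{\pm\pm}\rangle$ and by
$$\chi_\pm=e^{\pm\lambda x}|{+-}\rangle+e^{\mp\lambda x}|{-+}\rangle .$$
For $\chi_\pm$ this is the identity $s(\theta-i\pi)=s(\theta)e^{\mp i\pi\lambda}-s(i\pi)e^{\mp\lambda\theta}$. Combinations with coefficients symmetric in $\theta_1,\theta_2$ also solve (16).

Fix the signs at all other sites, and let $H$ be the height to the left of the pair. All factors not displayed below are symmetric in $\theta_1,\theta_2$.

*Equal signs.* The vector has the form $e(\theta_1+H')\otimes e(\theta_2+H'-i\pi)$ with a constant $H'$. It is a symmetric combination of $|{\pm\pm}\rangle$ and $\chi_+$. For $(++)$ nothing more is needed.

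For $(--)$, call the attached variables $u_1,u_2$, and put $v=u_1-u_2$ and $\Sigma=u_1+u_2-\theta_1-\theta_2$. The relevant part of $b_\epsilon$ is
$$\tfrac14\bigl[c(\Sigma-2H-2\pi i)-c(v-\theta+i\pi)\bigr]\bigl[c(\Sigma)-c(v+\theta+i\pi)\bigr]s(v-i\pi).$$
Its part odd in $\theta$ is a function of $\Sigma$ times $s(\theta)s(v+i\pi)s(v-i\pi)$. This is symmetric in $u_1,u_2$, so it integrates to zero against $W$.

*Opposite signs.* Put $H_{1,2}=i\pi\pm H$. The vectors for $(-+)$ and $(+-)$ are, respectively,
$$U_k=U_0+ie^{\lambda(x-H_k)}|{+-}\rangle+ie^{-\lambda(x-H_k)}|{-+}\rangle,\qquad k=1,2,$$
where $U_0$ is a symmetric combination of $|{\pm\pm}\rangle$. The two terms of $B$ combine to
$$\frac{s(u-\theta_1-H-h)s(u-\theta_2+h)}{s(H+i\pi)}U_1+\frac{s(u-\theta_1-h)s(u-\theta_2-H+h)}{s(H-i\pi)}U_2=\tfrac12c(2u-\theta_1-\theta_2-H)X_1-\tfrac12X_2 .$$
Setting $d_1=1/s(H_1)-1/s(H_2)$ and $d_2=\coth\lambda H_1-\coth\lambda H_2$, we have
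$$X_1=\frac{U_1}{s(H_1)}-\frac{U_2}{s(H_2)}=d_1U_0+id_2\chi_+,$$
$$X_2=\frac{c(\theta+H_1)U_1}{s(H_1)}-\frac{c(\theta+H_2)U_2}{s(H_2)}=c(\theta)\,(d_2U_0+id_1\chi_+)+2i\,s(H)\chi_- .$$
Both solve (16). This proves axiom I.

### A.2 Reflection

Put $\theta=\theta_n$. The product of the $\zeta$'s is even in $\theta$. By (8), the coefficient of each sequence $\epsilon$ must acquire the factor $K_{\epsilon_n}(\theta)$ under reflection.

A variable not attached to site $n$ depends on $\theta$ through
$$\varphi(u-\theta)\varphi(u+\theta)\,s(u-\theta+h)s(u+\theta+h),$$
which is even in $\theta$. For $\epsilon_n=+$ the factor $r(\theta)$ therefore gives $K_+$.

For $\epsilon_n=-$, the variable $u=u_M$ occurs in $W$, which is odd in $u$, and in
$$\rho(u)\,s(u+\theta+h)\,s(u-\theta-A+h).$$
The product of all remaining factors is even in $u$. We use the identity
$$s(v+\theta)s(v-\theta-A)=s(v+a_1)s(v+a_2)-s(\theta-a_1)s(\theta-a_2)\tag{17}$$
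with $v=u+h$. The first term, multiplied by $\rho(u)$, is $\prod_ls(u+p_l)s(u-p_l)$, which is even. It integrates to zero because the contour prescription is symmetric under $u\to-u$.

The second term gives $s(\theta-a_1)s(\theta-a_2)$ times an even function of $\theta$. Together with $r(\theta)$ this produces $K_-$, by (9). This proves axiom II.

### A.3 Crossing reflection

Put $\theta_1=i\pi+\theta$. The first vector is $e(\theta+\epsilon_1A)$, so the required factor is $1/K_{-\epsilon_1}(\theta)$. The product of the $\zeta$'s is again even in $\theta$.

By (5), a variable not attached to site 1 contributes $\frac14\psi(u-\theta)\psi(u+\theta)$, which is even in $\theta$ together with its contour prescription. For $\epsilon_1=+$ the factor $r(i\pi+\theta)$ gives $1/K_-$, by (9).

For $\epsilon_1=-$, substitute $u_1=u+i\pi$. The factors containing both $u_1$ and $\theta_1$ become
$$-\varphi(u-\theta)\varphi(u+\theta)\,s(u+\theta-h)\,s(u-\theta-A-h).$$
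Each other particle contributes $-\frac14\psi(u-\theta_j)\psi(u+\theta_j)$, and each other variable contributes $s(u-u_b)s(u+u_b)$. These factors are even in $u$, while $W$ is odd.

The new contour can be taken to pass below
$$\pm\theta-h+\Lambda,\qquad\pm\theta_j+h+\Lambda\ \ (j>1),\qquad\pm p_l+i\pi+2\pi i\mathbb N_0,$$
and above the negatives of these points. This agrees with $\mathcal C$ at every actual pole of the integrand.

Now apply (17) with $v=u-h$. The first term, multiplied by $\rho(u+i\pi)=\prod_ls(u-a_l+h)$, is even in $u$ and drops out. The second term again gives $s(\theta-a_1)s(\theta-a_2)$ times an even function of $\theta$. The total factor is $(K_-/K_+)/K_-=1/K_+$. This proves axiom III.

## Appendix B. Singularities

### B.1 Location of the poles

Consider a variable attached to site $q$. By (5), the factors $s$ cancel some poles of the $\varphi$'s. The remaining poles above the contour lie in
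$$\theta_j-h+\Lambda\ (j\le q),\quad\theta_j+3h+\Lambda\ (j>q),\quad-\theta_j+3h+\Lambda,\quad\pm p_l+2\pi i+2\pi i\mathbb N_0 .$$
Those below it lie in
$$\theta_j+h-\Lambda\ (j\ge q),\quad\theta_j-3h-\Lambda\ (j<q),\quad-\theta_j+h-\Lambda,\quad-p_l-2\pi i\mathbb N_0,\quad p_l-2\pi i-2\pi i\mathbb N_0 .$$
A pinch is therefore possible only on the hyperplanes
$$\begin{gathered}\theta_{jk}\in i\pi-\Lambda\ \ (j<k),\qquad\theta_{jk}\in i\pi+\Lambda,\qquad\theta_j+\theta_k\in i\pi\pm\Lambda\ \ (\text{including }j=k),\\ \theta_j\in(-a_l-\Lambda)\cup(a_l-i\pi-\Lambda)\cup(i\pi-a_l+\Lambda)\cup(a_l+2\pi i+\Lambda).\end{gathered}\tag{18}$$
The one-dimensional integrals are jointly meromorphic in the rapidities and the $\alpha_l$. It therefore suffices to bound the order of a pole at generic points of each hyperplane.

Assume the hypotheses of Theorem 1(b). Then $\xi>\pi$, $-\pi/2\le\alpha_1\le\xi/2$ and $\operatorname{Re}\alpha_2=\xi/2$. The following hyperplanes of (18) meet the stated domain.

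1. The hyperplanes $\theta_j\pm\theta_k=i\pi$ with $j<k$. Axioms I and II map them to $\theta_{12}=i\pi$, using matrices that are regular at generic points. The pole there is simple by B.2.
2. The hyperplanes $\theta_j=h$. Two simple poles collide at $u=0$, and two at $u=i\pi$. Every element of $\mathcal L_n$ vanishes at both points, so no singularity arises.
3. Hyperplanes in the second and third sets of the last line of (18). Those meeting the domain involve only elements $2\pi ik\in\Lambda$ with $2\pi k<\xi$. The pinches are thus between simple poles, and they occur at $Y_j=-\cos\alpha_l$. Only the integral containing $D_l$ is affected, and regularity cancels its pole.
4. The hyperplanes $\theta_j=-a_1=i\nu_0$, when $\alpha_1\le0$.

In the prefactor of (10), $\zeta(x)$ is holomorphic for $0\le\operatorname{Im}x\le2\pi$. The only pole of $r$ in $0\le\operatorname{Im}\theta\le\pi$ is at $i\pi+a_1=i\pi-i\nu_0$, and it occurs only when $\alpha_1\le0$. This establishes the list of singularities.

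At a fixed distance from the hyperplanes (18), the contour can be kept a fixed distance from all poles, using a bounded number of bounded detours. The integrand is then at most
$$\mathrm{const}\cdot\exp\Bigl(\gamma\sum_j|\operatorname{Re}\theta_j|-\sum_b|\operatorname{Re}u_b|\Bigr)$$
for some $\gamma$, and $r$ and $\zeta$ grow at most exponentially. The maximum principle extends the bound across those hyperplanes that are not poles. This gives the polynomial bound in the energies.

### B.2 The kinematical residue

Take $n+2$ particles, the first two with rapidities $\theta_1=\theta'+i\pi$ and $\theta_2=\theta$ and the others generic. Let $W\in\bigwedge^{M+1}\mathcal L_{n+2}$ have constant coefficients. We show that $F_{n+2}[W]$ has at most a simple pole at $\theta'=\theta$. If moreover $W(h+\theta,h-\theta,\dots)=0$, we show that
$$-i\operatorname*{Res}_{\theta'=\theta}F_{n+2}[W]=C\otimes F_n[W_+]-\tilde R_1(-\theta)\mathcal T(\theta)\,C\otimes F_n[W_-],\tag{19}$$
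where
$$W_\pm=\frac{W(h\pm\theta,u_1,\dots,u_M)}{y\prod_b(w_b^2-y^2)}\in\textstyle\bigwedge^M\mathcal L_n .$$

This implies axiom IV. Since the pole is simple, polynomial coefficients may be frozen at $\theta'=\theta$. Equation (11) and its image under $\theta\to-\theta$ then give the vanishing condition and $W_+=W_-=W_n$.

We may assume $2\lambda\notin\mathbb Z$. By (18), no other pole approaches $\theta'=\theta$ as $\lambda$ varies, so the half-integer values follow by continuity.

*Order of the pole.* As $\theta'\to\theta$, pairs of simple poles of the $\varphi$'s collide exactly at the six points
$$\pm(\theta+h),\qquad\pm(\theta-h),\qquad\pm(\theta+3h).$$
Choose a basis of $\mathcal L_{n+2}$ containing functions $\ell_\pm$ with $\ell_\pm(h\pm\theta)=1$ and $\ell_\pm(h\mp\theta)=0$, whose other elements vanish at both points. By oddness and periodicity, $\ell_+$ vanishes at the last four points, $\ell_-$ at the first two, and the other elements at all six. Only integrals containing $\ell_+$ or $\ell_-$ can be singular, and each of these functions occurs at most once in a product.

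Let $u_b$ carry $\ell_+$. The factor $s(u_b+\theta_2+h)$ removes the pinch at $-\theta-h$. The factor $s(u_b-\theta_2-h)$ removes the pinch at $\theta+h$, unless $u_b$ is attached to site 1 or 2.

A double pole would require $u_b=\theta+h$ together with a second variable $u_d$ at one of the last four points. In each case $b_\epsilon$ has a vanishing factor:

| $u_d$ | vanishing factor if $b<d$ | vanishing factor if $d<b$ |
|---|---|---|
| $-\theta-3h$ | $s(u_d+\theta_1+h)$ | the same |
| $-\theta+h$ | $s(u_b+u_d-i\pi)$ | the same |
| $\theta-h$ | $s(u_b-u_d-i\pi)$ | $s(u_d-\theta_2+h)$ |
| $\theta+3h$ | $s(u_d-\theta_1-h)$ | $s(u_d-u_b-i\pi)$ |

The pole is therefore simple.

*The first term of (19).* If $W(h+\theta,h-\theta,\dots)=0$, then
$$W=\ell_+\wedge W(h+\theta,\cdot)+\ell_-\wedge W(h-\theta,\cdot)$$
up to terms that give no pole. Consider the part containing $\ell_+$, for which only the pinch at $\theta+h$ matters.

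For $(\epsilon_1,\epsilon_2)=(+,+)$ there is no contribution. For $(-,-)$ either $u_1$ or $u_2$ is pinched. With $v_b=u_b-\theta-h$, the part of $b_\epsilon$ that is not symmetric in these two variables is
$$s(v_1-A-i\pi)\,s(v_1+i\pi)\,s(v_2-i\pi)\,s(v_2-A-i\pi)\,s(v_1-v_2-i\pi).$$
It takes the same value at $(0,v)$ and at $(v,0)$. The two contributions cancel by the antisymmetry of $W$.

For $(+,-)$ and $(-,+)$ the pinched variable is $u_1$. We have $A_2=A$, so the remaining signs form an $n$-particle sequence. Setting $u_1=\theta+h$ gives five kinds of factors.

1. The two sequences have weights $\pm s(i\pi)/s(A)$. By (14) they combine to $2i\,s(i\pi)\,ZC=-2\sin(\pi\lambda)\,ZC$.
2. The pinch of $\varphi(u_1-\theta_1)\varphi(u_1-\theta_2)$ contributes $\xi\,G(-\pi)^2=\xi/(8\sin^2\pi\lambda)$ to $-i\operatorname{Res}$. Here we used $G(\pi)^2=1/2$, which follows from (3).
3. The factors $\varphi(u_1+\theta_j)s(u_1+\theta_j+h)$, $j=1,2$, give $-1/(16\,s(2\theta)\sinh2\theta)$ by (5). Together with $\rho(\theta+h)$ and (7), this becomes $-1/(32y)$.
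4. Each of the other $n$ particles gives $-\frac14\psi(\theta-\theta_j-h)\psi(\theta+\theta_j-h)$. By (6), its four $\zeta$-functions with the first two particles turn this into $-16$.
5. Each of the other $M$ variables gives
$$\tfrac1{16}\,\psi(u_b-\theta)\psi(u_b-\theta+i\pi)\psi(u_b+\theta)\psi(u_b+\theta-i\pi)\,s(\theta-h-u_b)s(\theta-h+u_b)=\frac1{256\,(w_b^2-y^2)} .$$

The pole of the last factor is cancelled by $W(h+\theta,\cdot)$, so the remaining integrals run over the $n$-particle contour. Since $(-16)^n=256^M$, the product of all factors is
$$\frac{ZC}{\mathcal N\,y\prod_b(w_b^2-y^2)} .$$
This gives the first term of (19).

*The second term of (19).* Axioms I–III hold for every $W$ with constant coefficients. They give
$$F_{n+2}[W](\theta'+i\pi,\theta,\dots)=\tilde R_1(-\theta')\,\mathcal T(\theta)\,F_{n+2}[W](-\theta'+i\pi,-\theta,\dots).$$
Apply this to $\ell_-\wedge W(h-\theta,\cdot)$. At rapidity $-\theta$ the function $\ell_-$ plays the role of $\ell_+$, so the residue on the right is the one just computed. It changes sign because it is taken in $\theta'$ rather than in $-\theta'$. This gives the second term of (19) and completes the proof of Theorem 1.
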